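# Spin-S Heisenberg Antiferromagnet on the Kagomé Lattice: Entropy Bounds and the Low Temperature Specific Heat

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the nearest neighbour Heisenberg antiferromagnet on the Kagomé lattice with large spin $S$ we prove that the specific heat has additional structure at low temperature. At the spin-wave scale $T\approx JS$ the entropy per site is still $\frac1{12}\ln S$, while for $JS^{3/4}\le T\le JS$ it is at most $\frac1{12}\ln(T/J)$, both up to terms of order $\ln\ln S$. At least a quarter of the remaining entropy is therefore released well below the spin-wave scale. On a logarithmic temperature axis the mean specific heat steps down from $11/12$ to a value between $1/12$ and $1/3$. The bounds hold in the thermodynamic limit and assume nothing about the ground state or the third law.

## I. Introduction

Strongly frustrated magnets are believed to give up their entropy in more than one stage. The standard example is the Heisenberg antiferromagnet (HAFM) on the Kagomé lattice. For $S=\frac12$, Elser [1] found a second peak in the specific heat of a small cluster. Elstner and Young [2] then observed that extrapolations of the high temperature series miss about 40% of the entropy. Presuming that this entropy does not remain at $T=0$, they inferred a second peak or a shoulder in the infinite system.

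The lattice has three sites per unit cell. We take $\ell\times\ell$ cells with periodic boundary conditions, so that there are $N=3\ell^2$ sites, and call the sites of cell $(j,k)$ $g_{jk}$, $r_{jk}$ and $t_{jk}$. The up and down triangles are
$$
\{g_{jk},\,r_{jk},\,t_{j,k-1}\},\qquad \{g_{jk},\,t_{jk},\,r_{j-1,k}\}. \tag{1}
$$
Every site belongs to one triangle of each kind, and every bond to one triangle.

Later evidence for the additional structure has also been numerical. For $S=\frac12$ it comes from series interpolation [3] and from finite systems [4–6], including a Lanczos study of 42 sites. For $S=1$, Morita [7] found two peaks on clusters of up to 27 sites. Most recently Hutak et al. [8] interpolated the series for spins up to $S=4$. They found a low temperature feature for $S\le\frac32$ and concluded that it disappears for $S>2$. The interpolations take the low temperature form of the specific heat, and a vanishing residual entropy, as input. To our knowledge the feature has not been proved to exist for any $S$.

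In the classical model, coplanar states have one soft mode per hexagon. Chalker, Holdsworth and Shender [9] deduced from this a specific heat of $11/12$ per site, which simulations confirm [10]. In spin-wave theory these modes form a flat band at zero energy [11], and self-consistent calculations give them an energy of order $JS^{2/3}$ [12,13]. The quantum and classical models can be compared by coherent state methods [14,15] or by expansion in $1/S$ [16]. These comparisons do not resolve temperatures far below $JS$. Lieb's upper and lower bounds [14], for example, differ by order $JS$ per site.

Here we make the entropy argument of ref. [2] rigorous for all sufficiently large $S$, without its assumption about $T=0$. Section II states the entropy bounds and their consequences for the specific heat. Section III derives the classical exponent of ref. [9] in the form that we need. Section IV treats temperatures down to the spin-wave scale. Section V contains the main new step, an upper bound on the entropy below that scale. Section VI gives our conclusions and says what remains open.

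## II. Specific Heat

We set $J=k_B=1$ and add a constant to the Hamiltonian, so that
$$
H=\sum_{\langle i,j\rangle}\mathbf S_i\cdot\mathbf S_j+NS(S+1)=\frac12\sum_\alpha \mathbf L_\alpha^2,\qquad \mathbf L_\alpha=\sum_{i\in\alpha}\mathbf S_i , \tag{2}
$$
where $\alpha$ runs over the $2N/3$ triangles. The energy, entropy and specific heat per site are $e(T)$, $s(T)$ and $c(T)=T\,ds/dT$. The entropy of a density matrix $\rho$ is $\mathcal S(\rho)$.

Throughout, $S\ge10$, $\Lambda=\ln S$ and $\ell\ge\Lambda$. The letter $C$ denotes positive constants that may change from line to line but do not depend on $S$, $\ell$ or $T$.

A classical configuration is a set $n=(\mathbf n_i)$ of unit vectors. We write $dn$ for the normalised uniform measure and $\boldsymbol\Phi_\alpha=\sum_{i\in\alpha}\mathbf n_i$. The corresponding product of coherent states has energy
$$
\langle n|H|n\rangle=\frac{S^2}{2}\sum_\alpha|\boldsymbol\Phi_\alpha|^2+NS . \tag{3}
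$$
Putting the three sublattices at $120^\circ$ makes every $\boldsymbol\Phi_\alpha$ vanish, which bounds the ground state energy $E_0$. Moreover the free energy is at most $E_0$, and $s\le\ln(2S+1)\le2\Lambda$. Hence
$$
0\le E_0\le NS,\qquad e(T)\le E_0/N+2T\Lambda . \tag{4}
$$

**Theorem.** *The entropy per site satisfies*
$$
\Big|\,s(T)-\ln S+\tfrac{11}{12}\ln\frac{S^2}{T}\Big|\le C\ln\ln S\qquad (S\le T\le S^2), \tag{5}
$$
$$
s(T)\ge\tfrac1{12}\ln S-\frac{2S}{T}-C\qquad (0<T\le S), \tag{6}
$$
$$
s(T)\le\tfrac1{12}\ln T+C\ln\ln S\qquad (S^{3/4}\le T\le S). \tag{7}
$$

The bounds are uniform in $\ell$. They therefore hold in the thermodynamic limit wherever the limiting free energy is differentiable, which is at all but countably many temperatures.

To translate them into statements about the specific heat, we use its mean on a logarithmic temperature axis,
$$
\bar c(T_1,T_2)=\frac{1}{\ln(T_2/T_1)}\int_{T_1}^{T_2}\frac{c}{T}\,dT=\frac{s(T_2)-s(T_1)}{\ln(T_2/T_1)} .
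$$
In the infinite system the last expression includes any latent heat. Below, $o(1)$ refers to $S\to\infty$.

Above the spin-wave scale, eq. (5) gives the classical value
$$
\bar c(S^x,S^y)=\tfrac{11}{12}+o(1)\qquad(1\le x<y\le2). \tag{8}
$$
Now let $T_*=S/\sqrt{\ln S}$, so that $T_*/S\to0$. Eqs. (6) and (7) give
$$
s(T_*)=\tfrac1{12}\ln S+O(\sqrt{\ln S}). \tag{9}
$$
This is the analogue of the missing entropy of ref. [2]. It is still present at temperatures where the dispersive spin waves, with energies of order $S$, have frozen out. On the square or triangular lattice, by contrast, the entropy is at most of order $\ln\ln S$ already at $T=S$ (see the end of Section IV).

Eq. (7) shows that this entropy cannot all be residual. Since $s$ increases with $T$,
$$
s(T)\le\tfrac1{16}\ln S+C\ln\ln S\qquad(T\le S^{3/4}). \tag{10}
$$
An entropy of at least $(\frac1{48}-o(1))\ln S$ per site is thus released between $S^{3/4}$ and $T_*$. More precisely, eqs. (7) and (9) together with $s\ge0$ give
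$$
\bar c(S^x,T_*)\ge\tfrac1{12}-o(1)\quad(\tfrac34\le x<1),\qquad \bar c(S^{3/4},T_*)\le\tfrac13+o(1). \tag{11}
$$

Eqs. (8) and (11) are our main result. Below the spin-wave scale the mean specific heat steps down from $11/12$, but it stays bounded away from zero over a range of temperatures whose ratio diverges with $S$. A curve that falls off like $(T/S)^2$ below the spin-wave scale would have $\bar c(S^{3/4},T_*)\to0$. In this sense there is a shoulder or a second peak for every sufficiently large $S$.

## III. Classical Partition Function

Define
$$
Z(\epsilon)=\int dn\,\exp\Big(-\epsilon^{-2}\sum_\alpha|\boldsymbol\Phi_\alpha|^2\Big).
$$

**Lemma 1.** *The classical partition function satisfies*
$$
Z(\epsilon)\ge\big(\epsilon^{11/6}/C\big)^N\quad(0<\epsilon\le1),\qquad Z(\epsilon)\le\big(C\Lambda^{1/3}\epsilon^{11/6}\big)^N\quad(1/S\le\epsilon\le1). \tag{12}
$$

### A. Lower bound

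Start from a coplanar state with all $\boldsymbol\Phi_\alpha=0$. Describe each spin by its component $z_i$ normal to the plane and the change $y_i$ of its azimuth. The measure is $dz_i\,dy_i/4\pi$.

On the cube $[0,\sqrt\epsilon]^N$ each sum $\sum_{i\in\alpha}z_i$ lies in one of at most $4/\sqrt\epsilon$ intervals of length $\epsilon$. Some choice of one interval per triangle therefore corresponds to a subset of volume at least $\epsilon^{N/2}(\sqrt\epsilon/4)^{2N/3}$. Translating this subset so that one of its points lies at the origin, we get $|z_i|\le\sqrt\epsilon$ and $|\sum_{i\in\alpha}z_i|\le\epsilon$.

If also $|y_i|\le\epsilon$, the in-plane part of each spin moves by at most $2\epsilon$, so $|\boldsymbol\Phi_\alpha|\le7\epsilon$. These configurations have measure at least $(\epsilon^{11/6}/C)^N$, which proves the first bound.

### B. Upper bound

We integrate over one cell at a time. In the picture of the spins as a folded triangular sheet [17], this adds one vertex at a time.

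The two triangles (1) contain the spins $\mathbf g,\mathbf r,\mathbf t$ of their own cell and two spins $\mathbf m,\mathbf m'$ of earlier cells. The integral is anomalously large when $\mathbf m\approx\mathbf m'$, but such a coincidence restricts the preceding cell. The weight
$$
\psi(d)=1+\frac{\sqrt\epsilon}{d+\epsilon}
$$
keeps track of this. We claim that for all unit vectors $\mathbf m,\mathbf m',\mathbf m''$
$$
\int d\mathbf g\,d\mathbf r\,d\mathbf t\;e^{-(|\mathbf g+\mathbf r+\mathbf m|^2+|\mathbf g+\mathbf t+\mathbf m'|^2)/\epsilon^2}\,\psi(|\mathbf r-\mathbf m''|)\le C\Lambda\,\epsilon^{11/2}\,\psi(|\mathbf m-\mathbf m'|). \tag{13}
$$

Let $\chi_M$ be the indicator that both triangle sums have length at most $\eta=M\epsilon$. The exponential is at most $\sum_{M\ge1}e^{-(M-1)^2}\chi_M$. It therefore suffices to prove eq. (13) with $\chi_M$ in place of the exponential and an extra factor $M^6$ on the right. For $\eta>\eta_0=1/100$ this is immediate, because the left side is at most 2 and $M^6\epsilon^{11/2}\ge\eta_0^6$.

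Let $\eta\le\eta_0$. Once two spins of a triangle are fixed, the third lies in a cap of measure at most $C\eta^2$. The constraints also imply
$$
|\mathbf g\cdot\mathbf m+\tfrac12|\le2\eta,\qquad|\mathbf g\cdot\mathbf m'+\tfrac12|\le2\eta,\qquad|\mathbf r\cdot\mathbf m+\tfrac12|\le2\eta .
$$
We treat the two terms of $\psi$ separately.

*First term.* Integration over $\mathbf r$ and $\mathbf t$ gives $C\eta^4$. The variable $u=\mathbf g\cdot\mathbf m$ ranges over an interval of length $4\eta$. Let $\gamma$ be the angle between $\mathbf m$ and $\mathbf m'$, let $d=|\mathbf m-\mathbf m'|\le\gamma$, and let $\varphi$ be the azimuth of $\mathbf g$ about $\mathbf m$, measured from $\mathbf m'$. Then
$$
\big|u\cos\gamma+\sqrt{1-u^2}\,\sin\gamma\cos\varphi+\tfrac12\big|\le2\eta .
$$
For fixed $u$ there are four cases.

- If $\gamma>5\pi/6$ there is no solution, since $|\mathbf m+\mathbf m'|<1-4\eta$.
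- If $\pi/6\le\gamma\le5\pi/6$, then $\cos\varphi$ lies in an interval of length $C\eta$. The allowed $\varphi$ have measure at most $C\sqrt\eta$.
- If $\gamma<\pi/6$ and $\eta\le\eta_0\gamma$, then $|\cos\varphi|\le\frac12$ and $\cos\varphi$ lies in an interval of length $C\eta/\gamma$. The measure is at most $C\eta/\gamma$.
- If $\gamma<\pi/6$ and $\eta>\eta_0\gamma$, we use the trivial bound $2\pi$.

The first term thus contributes at most
$$
C\eta^5\big(\sqrt\eta+\min\{1,\eta/d\}\big)\le CM^6\epsilon^{11/2}\psi(d).
$$

*Second term.* Integrate over $\mathbf t$, and then over $\mathbf g$ at fixed $\mathbf r$. This gives $C\eta^4$. The variable $\mathbf r\cdot\mathbf m$ ranges over an interval of length $4\eta$, and for each of its values $\mathbf r$ runs over a circle of radius at least $\frac12$. If $\mathbf r_0$ is the point of this circle closest to $\mathbf m''$, then $|\mathbf r-\mathbf m''|\ge\frac12|\mathbf r-\mathbf r_0|$. The integral of $(|\mathbf r-\mathbf m''|+\epsilon)^{-1}$ around the circle is therefore at most $C\Lambda$. The contribution is at most $C\eta^5\sqrt\epsilon\,\Lambda$, and eq. (13) follows.

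To bound $Z$, drop the Boltzmann factors of the cells with $j=0$ or $k=0$. Integrate the remaining rows in the order $k=\ell-1,\dots,1$, and within each row take $j=\ell-1,\dots,1$. At the start of a row insert a factor $\psi\ge1$. In cell $(j,k)$ apply eq. (13) with $\mathbf m,\mathbf m',\mathbf m''$ equal to the spins at $t_{j,k-1}$, $r_{j-1,k}$, $t_{j+1,k-1}$.

Each step produces exactly the factor $\psi$ required by the next. The factor left at the end of the row is at most $2\sqrt S$. Hence
$$
Z(\epsilon)\le\big(C\Lambda\epsilon^{11/2}\big)^{(\ell-1)^2}(2\sqrt S)^{\ell}\le\big(C\Lambda\epsilon^{11/2}\big)^{\ell^2}S^{12\ell}.
$$
Since $\ell\ge\Lambda$, the last factor is at most $e^{4N}$. This proves Lemma 1. ∎

## IV. Entropy down to the Spin-Wave Scale

### A. Lower bound

The coherent state inequality [14]
$$
\mathrm{Tr}\,e^{-H/T}\ge(2S+1)^N\int dn\,e^{-\langle n|H|n\rangle/T}
$$
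and eq. (3) give $\mathrm{Tr}\,e^{-H/T}\ge(2S+1)^Ne^{-NS/T}Z(\sqrt T/S)$. Since $e(T)\ge0$, we have $Ns\ge\ln\mathrm{Tr}\,e^{-H/T}$. Lemma 1 then yields
$$
s(T)\ge\ln S+\tfrac{11}{12}\ln\frac{T}{S^2}-\frac ST-C\qquad(T\le S^2).
$$
This proves eq. (6) and the lower bound in eq. (5).

### B. Measurement of the spin directions

A description by coherent states resolves angles of order $S^{-1/2}$ and introduces an energy error of order $S$ per site. We use a gentler measurement. Choose an energy $\Theta$ with $1\le\Theta\le S$ and put $\kappa=\Theta/S$. For a single spin and a unit vector $\mathbf n$ let
$$
a=S-\mathbf n\cdot\mathbf S,\qquad K(\mathbf n)=\sqrt w\,e^{-\kappa a/2},\qquad w=\frac{2S+1}{\sum_{a=0}^{2S}e^{-\kappa a}}\le6\Theta .
$$
By Schur's lemma $\int d\mathbf n\,K^2=1$. Let $K_n=\prod_iK(\mathbf n_i)$, and let $\rho$ be the Gibbs state at temperature $T$. The outcome $n$ has probability density $P(n)=\mathrm{Tr}\,K_n\rho K_n$ and leaves the state $\rho_n=K_n\rho K_n/P(n)$. An overbar denotes the average over $P$ of a quantity evaluated in $\rho_n$.

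**Lemma 2.** *With $a_i=S-\mathbf n_i\cdot\mathbf S_i$ and $e=e(T)$,*
$$
\overline{\langle a_i+1\rangle}\le C\kappa^{-1},\qquad\overline{\langle(a_i+1)^2\rangle}\le C\kappa^{-2}, \tag{14}
$$
$$
\overline{\langle H\rangle}\le N(e+C\Theta),\qquad\overline{\sum_\alpha|\boldsymbol\Phi_\alpha|^2}\le CN\Big(\frac e{S^2}+\frac1\Theta\Big), \tag{15}
$$
$$
s(T)\le\ln\Theta+\tfrac{11}{12}\ln\Big(\frac e{S^2}+\frac1\Theta\Big)+\tfrac13\ln\Lambda+C+\frac1N\overline{\mathcal S(\rho_n)} . \tag{16}
$$

*Proof.* By Schur's lemma, $\int d\mathbf n\,Kf(a)K$ is a multiple of the identity. The multiple is the average of $f$ with weights $e^{-\kappa a}$ on $0\le a\le2S$. This gives eq. (14).

The vector operator $\int d\mathbf n\,K\mathbf SK$ equals $(1-\delta)\mathbf S$, by the Wigner–Eckart theorem. Multiply by $\mathbf S$ and take the trace. This shows that $\delta\le1$ and that
$$
\delta\,S(S+1)(2S+1)=\tfrac12\big\|[S^+,K]\big\|_2^2=\tfrac12\sum_{a=0}^{2S-1}(a+1)(2S-a)(K_a-K_{a+1})^2 .
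$$
Here $K_a$ are the eigenvalues of $K$, $S^+$ refers to the axis $\mathbf n$, and $\|\cdot\|_2$ is the Hilbert–Schmidt norm. Since $0\le K_a-K_{a+1}\le\kappa K_a/2$ and $\sum_aK_a^2=2S+1$, we obtain $0\le\delta S(S+1)\le C\Theta$. Each bond energy is multiplied by $(1-\delta)^2$, so
$$
\overline{\langle H\rangle}=(1-\delta)^2\big(Ne-NS(S+1)\big)+NS(S+1)\le N(e+C\Theta).
$$

Next, $S\boldsymbol\Phi_\alpha=\mathbf L_\alpha-\sum_{i\in\alpha}(\mathbf S_i-S\mathbf n_i)$ and $(\mathbf S_i-S\mathbf n_i)^2=S+2Sa_i$. Therefore
$$
S^2|\boldsymbol\Phi_\alpha|^2\le2\langle\mathbf L_\alpha^2\rangle+6\sum_{i\in\alpha}\langle S+2Sa_i\rangle .
$$
Summing over $\alpha$ and averaging completes eq. (15).

It remains to bound the entropy removed by the measurement, a quantity studied in ref. [18]. The operator $\tau_n=\rho^{1/2}K_n^2\rho^{1/2}$ has the same spectrum as $P(n)\rho_n$. It satisfies $\int dn\,\tau_n=\rho$ and $\tau_n\le w^N\rho$. Operator monotonicity of the logarithm gives $\mathrm{Tr}\,\tau_n\ln\tau_n\le\mathrm{Tr}\,\tau_n\ln(w^N\rho)$. Integrating over $n$, we find
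$$
\mathcal S(\rho)\le N\ln w-\int dn\,P\ln P+\overline{\mathcal S(\rho_n)} .
$$
The classical Gibbs inequality gives
$$
-\int dn\,P\ln P\le\epsilon^{-2}\,\overline{\sum_\alpha|\boldsymbol\Phi_\alpha|^2}+\ln Z(\epsilon).
$$
Take $\epsilon^2=\min\{1,\,e/S^2+1/\Theta\}$. The first term on the right is then at most $CN$, and Lemma 1 gives eq. (16). ∎

### C. Upper bound for $T\ge S$

Choose $\Theta=S$, so that $\kappa=1$. The Gibbs variational principle for $\sum_ia_i$ gives $\mathcal S(\rho_n)\le\sum_i\langle a_i\rangle+CN$. By eq. (14), $\overline{\mathcal S(\rho_n)}\le CN$. By eq. (4), $e/S^2+1/S\le CT\Lambda/S^2$. Eq. (16) now gives the upper bound in eq. (5).

The same argument applies to the square and triangular lattices, on tori compatible with their classical order. There $H$ is a sum of squares over bonds or triangles. Apart from a boundary row and column, each spin is confined to a cap by earlier spins, so $Z(\epsilon)\le(C\epsilon^2)^N$. The coefficient $\frac{11}{12}$ in eq. (16) is replaced by 1, and $s(S)\le C\ln\ln S$.

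## V. Entropy below the Spin-Wave Scale

For $\Theta\ll S$, a state $\rho_n$ is spread over a phase space region that holds about $(S/\Theta)^N$ states. We show that it nevertheless has an entropy of order one per site.

The reason is that the three spins of an up triangle form an almost rigid rotor with kinetic energy $\frac12\mathbf L_\alpha^2$. The measurement confines this rotor to an angle $\Theta^{-1/2}$, which gives it a level spacing of order $\Theta$. A state with too much entropy could then be cooled to an energy below $E_0$. The comparison is made separately for each $n$, so we never need to know $E_0$ accurately, nor which classical configuration the ground state selects.

**Lemma 3.** *Let $S^{3/4}\le\Theta\le S$ and $\kappa=\Theta/S$. For any configuration $n$ and any state $\rho'$ of the spins, put $A=\sum_i\langle(a_i+1)^2\rangle_{\rho'}$. Then*
$$
\Theta\,\mathcal S(\rho')\le(1+\kappa)\langle H\rangle_{\rho'}-(1-\kappa)E_0+C\Theta(\kappa^2A+N)+CS\sum_\alpha|\boldsymbol\Phi_\alpha| . \tag{17}
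$$

The proof occupies subsections A to C.

### A. Boson representation

We use the Holstein–Primakoff representation [19], extended to the whole oscillator space. At each site choose a right-handed orthonormal frame $(\mathbf u_i,\mathbf v_i,\mathbf n_i)$ and a boson $b_i=(q_i+ip_i)/\sqrt2$. Write its occupation number as $a=(2S+1)k+a'$ with $0\le a'\le2S$. Let the spin act on $a'$ by
$$
\mathbf n\cdot\mathbf S=S-a',\qquad(\mathbf u+i\mathbf v)\cdot\mathbf S\,|a\rangle=\sqrt{a'(2S+1-a')}\;|a-1\rangle .
$$
The oscillator space is then a direct sum of copies of the spin space, so $H\ge E_0$ holds on all of it. We place $\rho'$ in the copy with $k=0$ at every site. There $b_i^\dagger b_i$ agrees with the earlier $a_i$, and from now on $a_i$ means $b_i^\dagger b_i$.

For every $a$ we have
$$
\big|\sqrt{a'(2S+1-a')}-\sqrt{2Sa}\,\big|\le a .
$$
For $a\le2S$ this follows by rationalising the difference. For $a>2S$ both roots lie in $[0,a]$. Since also $a'\le a$, we can write
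$$
\mathbf S_i=S\mathbf n_i+\sqrt S\,(q_i\mathbf u_i+p_i\mathbf v_i)+\mathbf D_i,\qquad\mathbf D_i^2\le2(a_i+1)^2 .
$$

Collect the $q_i$ and $p_i$ in a vector $\xi$, with $[\xi_j,\xi_k]=i\mathcal J_{jk}$. The matrix $\mathcal J$ is antisymmetric and orthogonal. Define
$$
(R\xi)_\alpha=\sum_{i\in\alpha}(q_i\mathbf u_i+p_i\mathbf v_i),\qquad H_2=\frac12\sum_\alpha\big(S\boldsymbol\Phi_\alpha+\sqrt S\,(R\xi)_\alpha\big)^2 .
$$
Then $\|R\|^2\le6$. For any state $\sigma$ let $A(\sigma)=\sum_i\langle(a_i+1)^2\rangle_\sigma$. The inequality $\|x+y\|^2\le(1+\kappa)\|x\|^2+(1+\kappa^{-1})\|y\|^2$ gives
$$
\langle H\rangle_\sigma\le(1+\kappa)\langle H_2\rangle_\sigma+C\kappa^{-1}A(\sigma),\qquad\langle H_2\rangle_\sigma\le(1+\kappa)\langle H\rangle_\sigma+C\kappa^{-1}A(\sigma). \tag{18}
$$

### B. Pinned oscillators

Consider the quadratic Hamiltonian $\frac12\xi^Th\,\xi$ with
$$
h=SR^TR+\mu,\qquad\mu=\Theta^2/S .
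$$
Then $\mu\le h\le7S$. By the normal form of a positive quadratic Hamiltonian [20], its frequencies $\omega_1,\dots,\omega_N$ are given by the eigenvalues $\pm i\omega_j$ of $h^{1/2}\mathcal Jh^{1/2}$. Its ground state is Gaussian, with symmetrised covariance matrix
$$
\Gamma_0=\tfrac12h^{-1/2}\,\big|h^{1/2}\mathcal Jh^{1/2}\big|\,h^{-1/2}.
$$
We have $|h^{1/2}\mathcal Jh^{1/2}|^2\le7S\,h$, and the square root is operator monotone. Hence
$$
\|\Gamma_0\|\le\tfrac12\sqrt{7S/\mu}\le C\kappa^{-1}. \tag{19}
$$

We next show that
$$
\Theta^2\sum_j\omega_j^{-1}\le C\Theta N+CS\sum_\alpha|\boldsymbol\Phi_\alpha| . \tag{20}
$$
The sum $\sum_j\omega_j^{-1}$ is half the trace norm of $h^{-1/2}\mathcal Jh^{-1/2}$. Omitting the down triangles gives a matrix $h_\triangle\le h$. Since $h^{-1/2}h_\triangle^{1/2}$ is a contraction, replacing $h$ by $h_\triangle$ can only increase this trace norm.

The up triangles are disjoint, so $h_\triangle$ consists of $6\times6$ blocks $h_\alpha=SR_\alpha^TR_\alpha+\mu$. It suffices to prove
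$$
\big\|h_\alpha^{-1/2}\mathcal Jh_\alpha^{-1/2}\big\|\le C|\boldsymbol\Phi_\alpha|/\mu+3/\Theta . \tag{21}
$$
The $3\times6$ matrix $R_\alpha$ satisfies
$$
R_\alpha R_\alpha^T=\sum_{i\in\alpha}(1-\mathbf n_i\mathbf n_i^T),\qquad R_\alpha\mathcal JR_\alpha^T=\sum_{i\in\alpha}(\mathbf u_i\mathbf v_i^T-\mathbf v_i\mathbf u_i^T).
$$
Up to a sign, the second matrix is the vector product with $\boldsymbol\Phi_\alpha$, so its Hilbert–Schmidt norm is $\sqrt2\,|\boldsymbol\Phi_\alpha|$. At $\boldsymbol\Phi_\alpha=0$ the first has eigenvalues $\frac32,\frac32,3$. By compactness there is a constant $\phi_0>0$ such that $R_\alpha R_\alpha^T\ge1$ whenever $|\boldsymbol\Phi_\alpha|\le\phi_0$.

If $|\boldsymbol\Phi_\alpha|>\phi_0$, eq. (21) follows from $h_\alpha\ge\mu$. Otherwise let $\Pi$ project onto the kernel of $R_\alpha$, and let
$$
Q=1-\Pi=R_\alpha^T(R_\alpha R_\alpha^T)^{-1}R_\alpha .
$$
Both projectors have rank three. Since $\mathcal J$ is orthogonal,
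$$
\|Q\mathcal JQ\|_2^2+\|\Pi\mathcal JQ\|_2^2=3=\|\Pi\mathcal J\Pi\|_2^2+\|Q\mathcal J\Pi\|_2^2 .
$$
The mixed terms are equal by antisymmetry. Therefore
$$
\|\Pi\mathcal J\Pi\|_2=\|Q\mathcal JQ\|_2\le\|R_\alpha\mathcal JR_\alpha^T\|_2=\sqrt2\,|\boldsymbol\Phi_\alpha| .
$$
Finally, $h_\alpha^{-1/2}$ differs from $\mu^{-1/2}\Pi$ by a matrix of norm at most $S^{-1/2}$. The left side of eq. (21) is thus at most $\sqrt2|\boldsymbol\Phi_\alpha|/\mu+2/\sqrt{S\mu}+1/S$. Since $\sqrt{S\mu}=\Theta\le S$, this proves eq. (21), and with it eq. (20).

### C. Trial state

Let $\xi_0$ and $\Gamma$ be the mean and the symmetrised covariance of $\xi$ in $\rho'$. Shifting $\rho'$ by $-\xi_0$ is unitary and preserves its entropy. Apply the Gibbs variational principle for $\frac12\xi^Th\,\xi$ at temperature $\Theta$ to the shifted state. Using $-\ln(1-e^{-x})\le1/x$, we obtain
$$
\tfrac12\mathrm{Tr}\,h\Gamma-\Theta\,\mathcal S(\rho')\ge\tfrac12\mathrm{Tr}\,h\Gamma_0-\Theta^2\sum_j\omega_j^{-1}. \tag{22}
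$$

As a trial state take the Gaussian state $\sigma$ with mean $\xi_0$ and covariance $\Gamma_0$. The two states have the same mean, so
$$
\langle H_2\rangle_\sigma-\langle H_2\rangle_{\rho'}=\tfrac S2\,\mathrm{Tr}\,R^TR(\Gamma_0-\Gamma).
$$
With eq. (22) this gives
$$
\langle H_2\rangle_\sigma\le\langle H_2\rangle_{\rho'}-\Theta\,\mathcal S(\rho')+\tfrac\mu2\mathrm{Tr}\,\Gamma+\Theta^2\sum_j\omega_j^{-1}. \tag{23}
$$
Since $\mu=\Theta\kappa$ and $\mathrm{Tr}\,\Gamma\le\sum_i\langle2a_i+1\rangle_{\rho'}$, we have $\mu\,\mathrm{Tr}\,\Gamma\le\Theta(\kappa^2A+N)$.

The part $\xi_{0,i}$ of the mean at site $i$ obeys
$$
|\xi_{0,i}|^4\le\langle2a_i+1\rangle_{\rho'}^2\le4\langle(a_i+1)^2\rangle_{\rho'} .
$$
Wick's theorem and eq. (19) therefore give $A(\sigma)\le C(A+N\kappa^{-2})$.

Now use $E_0\le\langle H\rangle_\sigma$. Apply the first inequality of eq. (18) to $\sigma$, then eq. (23), and then the second inequality of eq. (18) to $\rho'$. Since $E_0\ge0$ and $1-\kappa\le(1+\kappa)^{-1}$, the result is
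$$
(1-\kappa)E_0\le(1+\kappa)\langle H\rangle_{\rho'}-\Theta\,\mathcal S(\rho')+\big(\Theta+C\kappa^{-3}\big)(\kappa^2A+N)+\Theta^2\sum_j\omega_j^{-1}.
$$
The condition $\Theta\ge S^{3/4}$ is exactly $\kappa^{-3}\le\Theta$. Together with eq. (20) this proves Lemma 3. ∎

### D. Upper bound for $T\le S$

First let $S^{3/4}\le T\le S/\Lambda$, and choose $\Theta=T\Lambda$. By eq. (4), $e\le E_0/N+2\Theta\le3S$. Lemma 2 then gives
$$
\overline{\langle H\rangle}\le E_0+CN\Theta,\qquad\kappa^2\overline A\le CN,\qquad S\,\overline{\sum_\alpha|\boldsymbol\Phi_\alpha|}\le CNS\,\Theta^{-1/2}\le CN\Theta .
$$
The last estimate uses the Schwarz inequality and $\Theta\ge S^{2/3}$.

Apply Lemma 3 to each $\rho_n$ and average. The terms containing $E_0$ leave only $2\kappa E_0\le2N\Theta$, so
$$
\overline{\mathcal S(\rho_n)}\le CN .
$$
Since $e/S^2\le3/\Theta$, eq. (16) becomes
$$
s(T)\le\tfrac1{12}\ln\Theta+\tfrac13\ln\Lambda+C\le\tfrac1{12}\ln T+C\ln\ln S .
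$$

For $S/\Lambda\le T\le S$ the same bound follows from $s(T)\le s(S)$ and eq. (5). This proves eq. (7) and completes the proof of the Theorem. ∎

## VI. Conclusions

We have shown that for all sufficiently large $S$ the specific heat of the Kagomé HAFM has a shoulder or a second peak below the spin-wave scale, in the sense of eqs. (8) and (11). The argument has the two steps of ref. [2], and both are now inequalities for the infinite system. First, an entropy $\frac1{12}\ln S$ per site is left after the spin waves freeze. Second, at least a quarter of it is released at lower, nonzero temperatures.

The disappearance of the low temperature feature reported for $S>2$ [8] therefore cannot continue to all larger spins. The feature lies at $T/S(S+1)\lesssim1/S$, where an interpolation of the high temperature series could easily miss it.

The result has limits. We have not evaluated the constants, so it says nothing about $S=\frac12$ or about the particular spins studied in ref. [8]. It does not decide between a shoulder and a peak. It bounds the residual entropy but does not show that it vanishes.

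A heuristic argument suggests what the sharp answer is. If coplanar states are selected, each hexagon carries a quartic oscillator with level spacing of order $S^{2/3}$, the scale found in refs. [12,13]. Above that temperature the oscillator contributes $\frac12+\frac14$ to the specific heat, or $\frac14$ per site. This value lies within the bounds (11). A plateau of this height from $S^{2/3}$ to $S$ would release exactly the entropy $\frac1{12}\ln S$ of eq. (9). We have not proved this stronger statement.
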